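\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\renewcommand{\thesection}{\Roman{section}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cK}{\mathscr{K}}
\newcommand{\cH}{\mathscr{H}}
\newcommand{\cF}{\mathscr{F}}
\newcommand{\cI}{\mathscr{I}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\mr}{\mathbb{R}}
\newcommand{\h}{{\bf h}}

\title{The Stefan--Boltzmann Law for the Nuclearity Index of Dirac Quantum Fields in Curved Spacetime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a free Dirac field of mass $m\ge0$ in the ground state of a Killing flow on a globally hyperbolic spacetime of dimension $s+1$. We prove: (a) for every bounded open region on whose closure the Killing field is timelike, the logarithm of the nuclearity index is asymptotic to the logarithm of the partition function of an ideal Fermi gas at the local Tolman temperature, both at high temperature and at large volume; (b) for Lipschitz regions and $s\ge2$ the difference is at most of the order of the surface area, and this order is optimal; (c) for $s\ge2$, even compactness fails if the Killing field is not timelike at some point of the region.
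\end{abstract}

\section{Introduction}

Algebraic quantum field theory describes a model by the algebras $\fF(\cO)$ attached to spacetime regions $\cO$. Locality and positivity of the energy place no limit on the number of states that these algebras can create with bounded energy. Haag and Swieca \cite{hs} imposed such a limit by a compactness condition, and Buchholz and Wichmann \cite{bw} made it quantitative. In the formulation of \cite{bdf}, their {\it nuclearity condition} concerns the maps
\begin{equation}\label{theta}
\Theta_\beta:\fF(\cO_\cC)\to\cF,\qquad \Theta_\beta(A)=e^{-\beta H}A\Omega .
\end{equation}
Here $\Omega\in\cF$ is the ground state of the Hamiltonian $H$, and $\cO_\cC$ is the double cone over a bounded subset $\cC$ of a Cauchy surface. One requires the {\it nuclearity index} $\nu_{\cC,\beta}=\|\Theta_\beta\|_1$ to be finite, with $\ln\nu_{\cC,\beta}$ growing at most like a power of $1/\beta$. Bounds of this kind imply the split property \cite{bdf} and the existence of equilibrium states \cite{bj}.

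The condition was motivated by the idea that $\nu_{\cC,\beta}$ plays the part of the partition function of the region $\cC$. What has been proved in models is weaker. Upper bounds were found for the scalar field in Minkowski space \cite{bw} and on ultrastatic spacetimes \cite{v}. For the Dirac field on a static spacetime, D'Antoni and Hollands \cite{dh} obtained
\begin{equation}\label{old}
\ln\nu_{\cC,\beta}\le(\beta_0/\beta)^s e^{-\beta m_0/2},
\end{equation}
with an unspecified constant $\beta_0$ and with $m_0$ proportional to the mass. Related upper bounds for second quantized Fermi fields are due to Lechner \cite{l} and to Lechner and Sanders \cite{ls}. Lower bounds go back to Buchholz and Porrmann \cite{bp}, see also \cite{f2}, but they do not match the upper ones, and the need for better ones is stressed in \cite{f1,fop}. To our knowledge, the leading term of $\ln\nu_{\cC,\beta}$ has not been determined before, even in Minkowski space.

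In this paper we determine it for the Dirac field. Let $t^a$ be the Killing field that defines $H$, let $v^2=t^at_a$, and let $n^a$ be the unit normal of $\cC$. If $t^a$ is timelike on $\overline\cC$, the boundary of $\cC$ is Lipschitz and $s\ge2$, then
\begin{equation}\label{intro}
\ln\nu_{\cC,\beta}=\beta\int_\cC \mathsf P_m\Big(\frac1{\beta v}\Big)\,|t^an_a|\,d\Sigma+O(\beta^{1-s})\qquad(\beta\to0),
\end{equation}
uniformly in $m\ge0$. Here $\mathsf P_m(T)$ is the pressure of the ideal Fermi gas in Minkowski space at temperature $T$. For instance, a charged Dirac field on a four-dimensional static spacetime satisfies
$$
\ln\nu_{\cC,\beta}=\frac{7\pi^2}{180\,\beta^3}\int_\cC\frac{d\Sigma}{v^3}+O(\beta^{-2}).
$$
The uniformity in $m$ also gives the thermodynamic limit at fixed temperature. We need no mass gap, no staticity, and no condition on the geometry away from $\overline\cC$, so there may be horizons and ergoregions elsewhere. The leading term is correct for every bounded open $\cC$, and we treat the $p$-nuclear indices for the whole meaningful range $0<p\le1$.

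The proof rests on a two-sided inequality for an arbitrary free Fermi field. Its upper half uses the iterated commutators of \cite{dh}. These cost a factor $2$ per mode, so we apply them only to the modes outside $\cC$. Its lower half tests $\Theta_\beta$ on a matrix subalgebra, in the spirit of the local partition functions of \cite{bj}, and selects this subalgebra by an argument of Powers and St\o rmer \cite{ps}. The remaining one-particle estimates are of Weyl and Szeg\H o type. Close relatives are known for spatially compact stationary spacetimes \cite{sz,i} and in flat space \cite{lss,bm}. We prove the local versions that we need.

We do not find the coefficient of the surface term. For $s=1$ our remainder is $O(\ln(1/\beta))$, and we do not prove that this is optimal.

The paper is organized as follows. Section~\ref{review} recalls the Dirac field and its ground states. Section~\ref{abstractsec} contains the general inequality (Thm.~\ref{two}), and Sec.~\ref{nuc} the main result (Thm.~\ref{main} and Prop.~\ref{sb}). In Sec.~\ref{opt} we show that the timelike hypothesis is needed (Prop.~\ref{converse}) and that the remainder in \eqref{intro} cannot be improved (Prop.~\ref{sharp}). The one-particle estimates and the facts on nuclear maps are in the Appendix.

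\medskip
{\it Notations and conventions:} $(M,g_{ab})$ is an oriented, time-oriented, globally hyperbolic spin spacetime of dimension $s+1\ge2$ and signature $+-\dots-$. Lengths and volumes on a Cauchy surface refer to its induced Riemannian metric. For a projection $E$ we write $E^\perp=1-E$. For Hilbert space operators, $\|\cdot\|_q$ is the quasi-norm of the Schatten class $\cI_q$. The letter $c$ denotes positive constants that may change from line to line.

\section{Review of Dirac fields and their ground states}\label{review}

\subsection{Quantum fields}

We use the selfdual formalism \cite{a,dim}. Fix a smooth spacelike Cauchy surface $\Sigma$ with future unit normal $n^a$, and let $\cK=L^2(DM\restriction\Sigma)$. For a Majorana field, $DM$ is the spinor bundle, of rank $N=2^{[(s+1)/2]}$. For a charged field, it is the direct sum of the spinor bundle and its conjugate, and $N$ is twice as large. In both cases charge conjugation is a pointwise antiunitary involution $C$ of $\cK$.

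A projection $P$ on $\cK$ with $CPC=P^\perp$ defines fields on the antisymmetric Fock space $\cF$ over $\cH=P\cK$, with vacuum $\Omega$:
$$
\psi(k)=a(Pk)^*+a(PCk).
$$
They satisfy $\psi(k)^*=\psi(Ck)$, $\{\psi(k)^*,\psi(l)\}=(k|l)$ and $\|\psi(k)\|\le\|k\|$. For a projection $E$ commuting with $C$, let $\fF(E)$ be the unital $C^*$-algebra generated by the $\psi(k)$ with $k\in E\cK$. If $\gamma$ is the grading automorphism, then
\begin{equation}\label{graded}
\psi(k)A=\gamma(A)\psi(k)\qquad(k\in E^\perp\cK,\ A\in\fF(E)).
\end{equation}
When $E$ is multiplication by the characteristic function of an open set $\cC\subset\Sigma$, this algebra is $\fF(\cO_\cC)$. Its even part is the algebra of observables.

\subsection{Ground states}

Let $t^a$ be a complete Killing field. On $\Sigma$ write $t^a=\ell n^a+w^a$ with $w^a$ tangential, so that $v^2=\ell^2-|w|^2$. The flow of $t^a$ acts on solutions of the Dirac equation, and hence unitarily on $\cK$. Its self-adjoint generator $\h$ satisfies $C\h C=-\h$. On $C_0^\infty$ it is the differential operator
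\begin{equation}\label{h}
\h=\ell\,(-i\alpha^j\nabla_j+m\alpha^0)+iw^j\nabla_j+V .
\end{equation}
Here $\alpha^0,\dots,\alpha^s$ are anticommuting Hermitian involutions, taken in an orthonormal frame, and $V$ is a smooth endomorphism independent of $m$. We use no other information about $\h$.

A {\it ground state} is given by a projection $P$ as above that commutes with $\h$ and satisfies $\h P\ge0$. It is unique if $\ker\h=0$. Otherwise we fix any choice.\footnote{If $\ker\h$ has odd finite dimension, first adjoin to $\cK$ one real zero mode, orthogonal to all Cauchy data. This affects none of the arguments.} Then $e^{-\beta H}=\Gamma(e^{-\beta\h}P)$, where $\Gamma$ denotes second quantization.

\subsection{The ideal gas}

The symbol of \eqref{h}, with the mass term included, is
$$
\sigma(x,\xi)=\ell\,(\alpha\cdot\xi+m\alpha^0)-w\cdot\xi .
$$
Its eigenvalues are $\pm|\ell|\sqrt{|\xi|^2+m^2}-w\cdot\xi$, each of multiplicity $N/2$. Where $t^a$ is timelike, the upper one is positive and the lower one is negative. We call the upper one $\varepsilon(x,\xi)$ and define the partition function of the ideal gas in $\cC$ by
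\begin{equation}\label{Z}
\ln Z_\cC(\beta)=\frac N2\int_{T^*\cC}\ln\big(1+e^{-\beta\varepsilon(x,\xi)}\big)\frac{dx\,d\xi}{(2\pi)^s}.
\end{equation}
If $\ell>0$, then $\varepsilon=t^ap_a$ for the on-shell momentum $p_a$ with spatial part $\xi$, and $d\xi$ is $n^ap_a$ times the invariant measure on the mass shell. If $\ell<0$, reverse $t^a$ and $\xi$. Integrating in the rest frame of $t^a$ shows that \eqref{Z} is the main term of \eqref{intro}, with
$$
\mathsf P_m(T)=\frac{NT}2\int_{\mr^s}\ln\big(1+e^{-\sqrt{|\xi|^2+m^2}/T}\big)\frac{d\xi}{(2\pi)^s}.
$$
In particular, with $\omega_s$ the volume of the unit ball in $\mr^s$,
$$
\mathsf P_0(T)=K_sT^{s+1},\qquad K_s=\frac N2\,\frac{s!\,\omega_s}{(2\pi)^s}\,(1-2^{-s})\,\zeta(s+1).
$$

\section{A two-sided inequality for free Fermi fields}\label{abstractsec}

This section involves no geometry. Let $\cK$ be separable, let $C$, $P$, $E$ be as in Sec.~\ref{review}, and let $f$ be any operator with $0\le f\le P$. Define $\Theta:\fF(E)\to\cF$ by $\Theta(A)=\Gamma(f)A\Omega$.

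\begin{thm}\label{two}
Let $0<p\le1$. The map $\Theta$ is $p$-nuclear if and only if $fE\in\cI_p$. In that case
\begin{align}
\ln\|\Theta\|_p^p&\le\tr E\ln(1+f^p)E+4\|E^\perp fE\|_p^p,\label{upper}\\
\ln\|\Theta\|_p^p&\ge\tr E\ln(1+f^p)E+\tfrac18\|E^\perp f^pE\|_2^2-3\|P^\perp Ef^{p/2}\|_1 .\label{lower}
\end{align}
For the restriction of $\Theta$ to the even subalgebra, \eqref{upper} still holds, and \eqref{lower} holds after subtracting $\ln2$ from its right side.
\end{thm}

\begin{proof}
The map $k\mapsto\psi(k)$ is a contraction from $E\cK$ to $\fF(E)$, and $\Theta(\psi(k))=fk$. Hence $\|fE\|_p\le\|\Theta\|_p$ by \eqref{ideal}. From now on assume $fE\in\cI_p$.

\smallskip
{\it Upper bound.} Choose orthonormal bases $\{e_i\}$ of $E\cK$ and $\{e'_j\}$ of $E^\perp\cK$ that diagonalize $|fE|$ and $|EfE^\perp|$, respectively. For finite index sets $I$ and $J=\{j_1,\dots,j_n\}$, the wedge products $e'_J\wedge e_I$ form an orthonormal basis of the Fock space over $\cK$, which contains $\cF$. Therefore
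$$
\Theta(A)=\sum_{I,J}\varphi_{IJ}(A)\,\Gamma(P)(e'_J\wedge e_I),
$$
where
$$
\varphi_{IJ}(A)=\big\langle\Gamma(f)e_I\,\big|\,a(fe'_{j_n})\cdots a(fe'_{j_1})A\Omega\big\rangle .
$$
For $q\in\cH$, the operator $a(q)=\psi(q)^*$ annihilates $\Omega$. By \eqref{graded},
$$
a(q)A\Omega=A'\Omega,\qquad A'=\psi(Eq)^*A-\gamma(A)\psi(Eq)^*\in\fF(E),
$$
and $\|A'\|\le2\|Eq\|\|A\|$. Applying this $n$ times gives
$$
\|\varphi_{IJ}\|\le\prod_{i\in I}\|fe_i\|\prod_{j\in J}2\|Efe'_j\| .
$$
Put $\Phi(x)=\ln(1+x^p)$ and $\Delta=\|E^\perp fE\|_p^p$. Summing the $p$-th powers and then using \eqref{rot}, we get
\begin{equation}\label{det}
\ln\|\Theta\|_p^p\le\tr\Phi(|fE|)+\tr\Phi(2|EfE^\perp|)\le\tr\Phi(EfE)+3\Delta .
\end{equation}

It remains to show that $\tr\Phi(EfE)\le\tr E\Phi(f)E+\Delta$. This is an inequality of Ando's type \cite{ando}, and we include its proof. Let $f_0=EfE+E^\perp fE^\perp$, and let $D$ be the positive part of $f_0-f$. The nonzero eigenvalues of $D$ are the singular values of $E^\perp fE$, so $\tr D^p=\Delta$. The function $\Phi$ is operator monotone, vanishes at $0$ and is $o(x)$ at infinity. By L\"owner's theorem \cite[Ch.~V]{bh},
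$$
\Phi(x)=\int_0^\infty\frac x{x+\tau}\,d\mu(\tau)
$$
with a positive measure $\mu$. With $r=(f+\tau)^{-1/2}\le\tau^{-1/2}$ we have
$$
\tr\Big(\frac{f+D}{f+D+\tau}-\frac f{f+\tau}\Big)=\tau\tr\Big(r\,\frac{rDr}{1+rDr}\,r\Big)\le\tr\frac D{D+\tau}.
$$
So the positive operator $\Phi(f+D)-\Phi(f)$ has trace at most $\tr\Phi(D)\le\Delta$. Since $\Phi(EfE)=E\Phi(f_0)E\le E\Phi(f+D)E$, the claim and \eqref{upper} follow.

\smallskip
{\it Lower bound.} Put $G=f^p$ and $\delta=\|P^\perp EG^{1/2}\|_1$. We may assume $\delta<\infty$. Jensen's inequality gives $\tr EGE\le\|fE\|_p^p<\infty$. Let $E_+$ be the spectral projection of $EPE$ for $(\frac12,1]$. We first show that every finite rank projection $L\le E_+$ satisfies
\begin{equation}\label{trial}
\ln\|\Theta\|_p^p\ge\ln\det(1+LGL)-3\tr LP^\perp .
\end{equation}

Choose an orthonormal basis $k_1,\dots,k_n$ of $L\cK$ with $(k_i|Pk_j)=\mu_j\delta_{ij}$, where $\mu_j>\frac12$. Since $C(EPE)C=E-EPE$, the spaces $E_+\cK$ and $CE_+\cK$ are orthogonal. Both are invariant under $EPE$. Thus $(Ck_i|k_j)=(Ck_i|Pk_j)=0$. It follows that the $\psi_j=\psi(k_j)$ obey the anticommutation relations of $n$ creation operators. It also follows that the $2n$ vectors $x_j=Pk_j$ and $y_j=PCk_j$ are mutually orthogonal.

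For $I\subset\{1,\dots,n\}$ put
$$
R_I=\prod_{j\in I}\psi_j\prod_{j\notin I}\psi_j^*\psi_j .
$$
Then $\sum_IR_IR_I^*=\prod_j(\psi_j\psi_j^*+\psi_j^*\psi_j)=1$. So $R(z)=\sum_Iz_IR_I$ is a contraction from the Hilbert space $\mathbb C^{2^n}$ to $\fF(E)$. From $\psi_j=a(x_j)^*+a(y_j)$ and the orthogonality just noted,
\begin{equation}\label{RI}
R_I\Omega=\bigwedge_{j\in I}x_j\wedge\bigwedge_{j\notin I}(\mu_j+y_j\wedge x_j).
\end{equation}
Let $Bz=R(z)\Omega$. Then $B$ is a contraction and $\Theta R=\Gamma(f)B$. We use \eqref{ideal}, and then Jensen's inequality in an eigenbasis of $B^*\Gamma(f)^2B$:
$$
\|\Theta\|_p^p\ge\tr\big(B^*\Gamma(f)^2B\big)^{p/2}\ge\tr B^*\Gamma(G)B=\sum_I\langle R_I\Omega|\Gamma(G)R_I\Omega\rangle .
$$
The operator $\Gamma(G)$ is positive and preserves the particle number. We may therefore keep only the $|I|$-particle component of \eqref{RI}, which gives
\begin{equation}\label{minors}
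\|\Theta\|_p^p\ge\prod_j\mu_j^2\;\sum_I\det\big((k_i|Gk_j)\big)_{i,j\in I}=\prod_j\mu_j^2\;\det(1+LGL).
\end{equation}
Since $2\ln\mu\ge-3(1-\mu)$ on $[\frac12,1]$, this proves \eqref{trial}.

Next we choose $L$. Adding a positive operator increases $\ln\det(1+G^{1/2}LG^{1/2})$ by at most its trace. Hence \eqref{trial} implies
\begin{equation}\label{trial2}
\ln\|\Theta\|_p^p\ge\ln\det(1+EGE)-\tr EGE+\tr L(G-3P^\perp).
\end{equation}
On $E_+\cK$ consider $X=(E_+GE_+)^{1/2}$, which is Hilbert--Schmidt, and $Y=(3E_+P^\perp E_+)^{1/2}$. Let $L$ be the spectral projection of $X-Y$ for $(\epsilon,\infty)$. It has finite rank because $X-Y\le X$. As in \cite{ps},
$$
\tr L(G-3P^\perp)=\tr L(X-Y)(X+Y)\ge\tr L(X-Y)X .
$$
Evaluate the last trace in an eigenbasis of $X$ and let $\epsilon\to0$. The operators $L(X-Y)$ increase to the positive part of $X-Y$, which dominates $X-Y$. So the limit is at least $\tr X^2-\|YX\|_1$.

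By polar decomposition, $\|YX\|_1=\sqrt3\,\|P^\perp E_+G^{1/2}\|_1$. With $W=P^\perp E$ we have
$$
P^\perp E_+=W\,1_{[0,1/2)}(W^*W)=1_{[0,1/2)}(WW^*)\,W ,
$$
and so $\|YX\|_1\le\sqrt3\,\delta$. Moreover, $E-E_+\le2EP^\perp E$ and $\|P^\perp EP\|\le\frac12$, so that
$$
\tr EGE-\tr X^2\le2\|P^\perp EG^{1/2}\|_2^2\le\delta .
$$
Thus \eqref{trial2} yields $\ln\|\Theta\|_p^p\ge\ln\det(1+EGE)-3\delta$. Finally, $\ln(1+x)+x^2/8$ is concave on $[0,1]$. Jensen's inequality in an eigenbasis of $EGE$ gives
$$
\ln\det(1+EGE)\ge\tr E\ln(1+G)E+\tfrac18\tr\big(EG^2E-(EGE)^2\big),
$$
and \eqref{lower} follows.

For the even subalgebra, the upper bound is inherited by restriction. In the lower bound use only even $|I|$. The sum in \eqref{minors} then becomes
$$
\tfrac12\det(1+LGL)+\tfrac12\det(1-LGL)\ge\tfrac12\det(1+LGL).\qedhere
$$
\end{proof}

\paragraph{Remark.} If $E$ commutes with $f$, all the error terms vanish and $\|\Theta\|_p^p=\det(1+Ef^pE)$. The theorem and its proof remain valid for the weak closure of $\fF(E)$.

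\section{Nuclearity}\label{nuc}

Throughout this section, $\cC\subset\Sigma$ is open with compact closure, and $t^a$ is timelike on $\overline\cC$. The projection onto $L^2(DM\restriction\cC)$ is $E$, and $P$ is a ground state projection. We call $\cC$ {\it regular} if
$$
\vol\{x:\dist(x,\partial\cC)<r\}=O(r)\qquad(r\to0).
$$
Every Lipschitz domain is regular. Put $\varrho(\beta)=\beta^{1-s}$ for $s\ge2$ and $\varrho(\beta)=\ln(1/\beta)$ for $s=1$.

\begin{thm}\label{main}
(Asymptotics of the nuclearity index) Let $0<p\le1$. The map $\Theta_\beta$ is $p$-nuclear for all $\beta>0$ and $m\ge0$. As $\beta\to0$, uniformly in $m\ge0$,
$$
\ln\|\Theta_\beta\|_p^p=\ln Z_\cC(p\beta)+o(\beta^{-s}).
$$
If $\cC$ is regular, the remainder is $O(\varrho(\beta))$, again uniformly in $m$. The same statements hold for the algebra of observables.
\end{thm}

The geometric input is the following lemma, which is proved in the Appendix.

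\begin{lem}\label{one}
Let $\phi$ be smooth on $[0,\infty)$ and rapidly decreasing with all its derivatives. Let $X_\beta=\phi(\beta\h)P$ and $0<q\le1$. Then, uniformly in $m\ge0$:
\begin{enumerate}
\item[(i)] $\|X_\beta E\|_q^q\le c(1+\beta^{-s})$ for all $\beta>0$.
\item[(ii)] As $\beta\to0$, $\|E^\perp X_\beta E\|_q^q$ is $o(\beta^{-s})$. It is $O(\varrho(\beta))$ if $\cC$ is regular.
\item[(iii)] As $\beta\to0$, $\displaystyle\tr EX_\beta E=\frac N2\int_{T^*\cC}\phi(\beta\varepsilon)\frac{dx\,d\xi}{(2\pi)^s}+O(\varrho(\beta))$.
\end{enumerate}
\end{lem}

\begin{proof}[Proof of Thm.~\ref{main}]
Apply Thm.~\ref{two} with $f=e^{-\beta\h}P$. By (i), $fE\in\cI_p$. By (iii) with $\phi(\lambda)=\ln(1+e^{-p\lambda})$,
$$
\tr E\ln(1+f^p)E=\ln Z_\cC(p\beta)+O(\varrho(\beta)).
$$
The error term in \eqref{upper} is controlled by (ii) with $\phi(\lambda)=e^{-\lambda}$ and $q=p$. In \eqref{lower}, drop the positive error term. Since $P^\perp f^{p/2}=0$,
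$$
\|P^\perp Ef^{p/2}\|_1\le\|[E,f^{p/2}]\|_1\le2\|E^\perp f^{p/2}E\|_1 .
$$
This is controlled by (ii) with $\phi(\lambda)=e^{-p\lambda/2}$ and $q=1$.
\end{proof}

The theorem describes two physically different limits.

\begin{prop}\label{sb}
(a) (Stefan--Boltzmann law) For fixed $m\ge0$,
$$
\lim_{\beta\to0}\beta^s\ln\nu_{\cC,\beta}=K_s\int_\cC\frac{|t^an_a|}{v^{s+1}}\,d\Sigma .
$$
For regular $\cC$, the error in $\ln\nu_{\cC,\beta}$ is $O(\varrho(\beta))$.

(b) (Thermodynamic limit) Fix $\beta>0$ and $m\ge0$. Let $\nu^{(\lambda)}_{\cC,\beta}$ be the index for the metric $\lambda^2g_{ab}$ and the Killing field $\lambda^{-1}t^a$. Then
$$
\lim_{\lambda\to\infty}\lambda^{-s}\ln\nu^{(\lambda)}_{\cC,\beta}=\ln Z_\cC(\beta).
$$
For regular $\cC$, the error in $\ln\nu^{(\lambda)}_{\cC,\beta}$ is $O(\varrho(1/\lambda))$. In Minkowski space, with the usual time translations and $\cC$ in a time slice, this says that the free energy $-\beta^{-1}\ln\nu_{\lambda\cC,\beta}$ per unit volume converges to $-\mathsf P_m(1/\beta)$.
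\end{prop}

\begin{proof}
Replacing $m$ by $0$ changes $\varepsilon$ by at most $|\ell|m$, and hence changes \eqref{Z} by $O(\beta^{1-s})$. This gives (a). As noted in \cite{dh}, the rescaling in (b) amounts to replacing $(\beta,m)$ by $(\beta/\lambda,\lambda m)$. That replacement multiplies \eqref{Z} by $\lambda^s$. Now use the uniformity in $m$.
\end{proof}

\paragraph{Remark.} The bound \eqref{old} is also recovered at low temperature. Suppose that $\h P\ge m_0P$. The first inequality in \eqref{det} gives $\ln\nu_{\cC,\beta}\le3\|e^{-\beta\h}PE\|_1$. For $\beta\ge1$ this is at most $3e^{-(\beta-1)m_0}\|e^{-\h}PE\|_1$. So Lem.~\ref{one}(i) implies, for fixed $m$ and all $\beta>0$,
$$
\ln\nu_{\cC,\beta}\le c\,(1+\beta^{-s})\,e^{-\beta m_0}.
$$

\section{Optimality}\label{opt}

We first show that the timelike hypothesis is necessary at every point of $\cC$. Only regions on whose boundary the Killing field degenerates are left undecided.

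\begin{prop}\label{converse}
Let $s\ge2$ and let $\cC\subset\Sigma$ be open. If $\Theta_\beta$ is compact for some $\beta>0$, then $t^a$ is timelike at every point of $\cC$.
\end{prop}

\begin{proof}
Since $\Theta_\beta(\psi(k))=fk$ with $f=e^{-\beta\h}P$, the operator $fE$ is compact. So is $e^{-\beta|\h|}E=fE+CfEC$. Jensen's inequality gives
$$
(k|e^{-\beta|\h|}k)\ge\|k\|^2e^{-\beta\|\h k\|/\|k\|}.
$$
Hence no family $k_\Lambda\in C_0^\infty(DM\restriction\cC)$, $\Lambda\to\infty$, can tend weakly to zero while $\|k_\Lambda\|$ has a positive limit and $\|\h k_\Lambda\|=O(1)$. We construct such a family whenever $t^a$ is not timelike throughout $\cC$.

Suppose that $|w|>|\ell|$ at some $x_0\in\cC$. There the function $\ell|\xi|-w\cdot\xi$ changes sign on the unit sphere. The sphere is connected, so the function vanishes at some unit covector $\xi_0$, and its $\xi$-gradient $\ell\xi_0-w$ is nonzero. Hamilton--Jacobi theory gives a real solution $S$ of $\ell|dS|=w\cdot dS$ near $x_0$ with $dS(x_0)=\xi_0$. Choose a smooth $u\ne0$, supported near $x_0$, with $(\alpha\cdot dS)u=|dS|u$. Then $k_\Lambda=e^{i\Lambda S}u$ has the required properties.

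Otherwise $|w|\le|\ell|$ on $\cC$, with equality at some point $x_0$. Take coordinates centered at $x_0$. If $\ell(x_0)=0$, the coefficients of the derivatives in \eqref{h} are $O(|x|)$, and $k_\Lambda=\Lambda^{s/2}u(\Lambda x)$ works for any nonzero $u\in C_0^\infty$.

If $\ell(x_0)\ne0$, let $\xi_0$ be the covector dual to $w(x_0)$, and put $\h'=-i\ell\alpha^j\nabla_j-iw^j\nabla_j$. The operator $\h\h'$ has the scalar principal symbol $\ell^2|\xi|^2-(w\cdot\xi)^2$. This symbol is nonnegative and vanishes at $(x_0,\xi_0)$, so it vanishes there to second order. Therefore
$$
u_\Lambda=\Lambda^{s/4}e^{i\Lambda\xi_0\cdot x}u(\Lambda^{1/2}x)
$$
satisfies $\|\h\h'u_\Lambda\|=O(\Lambda)$. Take $k_\Lambda=\Lambda^{-1}\h'u_\Lambda$. The supports shrink to $x_0$. The symbol of $\h'$ at $(x_0,\xi_0)$ is a nonzero matrix, so $\|k_\Lambda\|$ has a positive limit for suitable $u$.
\end{proof}

Next we show that a surface term does occur. Let $M=\mr^{1,1}\times\mathbb T^{s-1}$ be flat, where $\mathbb T=\mr/2\pi\mathbb Z$, with antiperiodic spin structure on each circle. Take $m=0$, $\cC=(0,1)\times\mathbb T^{s-1}$ in the slice $x^0=0$, and $t=\partial_0+w\partial_2$ with a constant $0<w<1$.

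\begin{prop}\label{sharp}
Let $s\ge2$. If $w$ is close enough to $1$, then for every $p\in(0,1]$,
$$
\liminf_{\beta\to0}\beta^{s-1}\big(\ln\|\Theta_\beta\|_p^p-\ln Z_\cC(p\beta)\big)>0 .
$$
\end{prop}

\begin{proof}
We estimate the three terms on the right of \eqref{lower}. Put $b=p\beta$, and write the momentum as $(\xi,\eta)$, with $\xi\in\mr$ and $\eta\in(\mathbb Z+\frac12)^{s-1}$. All operators are direct sums over $\eta$. With $d(\xi)=\alpha\cdot(\xi,\eta)$,
$$
P=\tfrac12(1+\operatorname{sgn}d),\qquad f^p=e^{-b\varepsilon}P,\qquad\varepsilon=\sqrt{\xi^2+|\eta|^2}-w\eta_1 .
$$
Let $\varepsilon_0(\eta)=|\eta|-w\eta_1$ and $I(w)=\int_{\mr^{s-1}}e^{-2\varepsilon_0}d\eta$. By Fatou's lemma, $I(w)\to\infty$ as $w\to1$. The constants $c$ below do not depend on $w$ or $p$.

\smallskip
{\it The trace.} Put $\Psi(\eta)=\frac N{4\pi}\int\ln(1+e^{-\varepsilon})\,d\xi$. Then
$$
\tr E\ln(1+f^p)E=b^{-1}\sum_\eta\Psi(b\eta),\qquad \ln Z_\cC(b)=b^{-s}\int\Psi\,d\eta .
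$$
The function $\Psi$ is $C^1$ off the origin, with a bounded, exponentially decreasing gradient. So the midpoint rule has error $o(b)$, and the two expressions differ by $o(b^{1-s})$.

\smallskip
{\it The positive term.} Let $g_\eta(\xi)=e^{-\varepsilon}P$, for real $\eta$, and let $\check g_\eta$ be its inverse Fourier transform in $\xi$. By scaling,
$$
\|E^\perp f^pE\|_2^2=\sum_\eta\int\min(|x|,b^{-1})\,\|\check g_{b\eta}(x)\|_2^2\,dx .
$$
By Plancherel's theorem,
$$
\int|x|\,\|\check g_\eta(x)\|_2^2\,dx=c\iint\frac{\|g_\eta(\xi)-g_\eta(\xi')\|_2^2}{|\xi-\xi'|^2}\,d\xi\,d\xi' .
$$
The function $\varepsilon-\varepsilon_0$ is convex in $\xi$ and vanishes at $0$. Let it equal $1$ at $\xi_*>0$. On $[0,\xi_*/2]\times[\xi_*,2\xi_*]$, the operator norms of $g_\eta(\xi)$ and $g_\eta(\xi')$ differ by at least $(e^{-1/2}-e^{-1})e^{-\varepsilon_0}$. So the double integral is at least $ce^{-2\varepsilon_0}$. Fatou's lemma for the Riemann sums gives
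$$
\liminf_{b\to0}b^{s-1}\|E^\perp f^pE\|_2^2\ge cI(w).
$$

{\it The negative term.} We have $P^\perp Ef^{p/2}=P^\perp[E,P]e^{-b\varepsilon/2}$. For fixed $\eta$, the operator $[E,P]$ has the momentum space kernel
$$
\frac{1-e^{-i(\xi-\xi')}}{2\pi i}\,\frac{P(\xi')-P(\xi)}{\xi-\xi'} .
$$
With $r_\tau=(d-i\tau)^{-1}$, the resolvent identity gives
$$
\frac{P(\xi')-P(\xi)}{\xi-\xi'}=\frac1{2\pi}\int_\mr r_\tau(\xi)\,\alpha^1r_\tau(\xi')\,d\tau .
$$
Thus $[E,P]e^{-b\varepsilon/2}$ is an integral of finite rank operators. Since $\|r_\tau(\xi)\|=(\xi^2+|\eta|^2+\tau^2)^{-1/2}$, its trace norm is at most
$$
c\int(|\eta|^2+\tau^2)^{-3/4}d\tau\;\|e^{-b\varepsilon/2}\|_{L^2(d\xi)}\le c\,e^{-b\varepsilon_0/2}\big(|b\eta|^{-1/2}+|b\eta|^{-1/4}\big).
$$
Sum over $\eta$, and split the limiting integral at $|\eta|=R\ge1$. By homogeneity, $\int e^{-\varepsilon_0/2}d\eta=4^{s-1}I(w)$. Hence
$$
\limsup_{b\to0}b^{s-1}\|P^\perp Ef^{p/2}\|_1\le c_R+cR^{-1/4}I(w),
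$$
with $c_R$ independent of $w$. Choose $R$ large and then $w$ close to $1$. The positive term in \eqref{lower} then dominates the negative one.
\end{proof}

\appendix
\section{Appendix}

\subsection{Proof of Lem.~\ref{one}}

All constants in this subsection are independent of $m$. Fix an open set $U\supset\overline\cC$ with compact closure on which $t^a$ is timelike. There the eigenvalues of $\sigma$ have modulus at least $c_0(|\xi|+m)$. Consequently
\begin{equation}\label{ell}
\|\nabla k\|+m\|k\|\le c_1(\|\h k\|+\|k\|)
\end{equation}
for all $k\in H^1$ with compact support in $U$. Indeed, for frozen coefficients this is Plancherel's theorem. On a small ball, the variation of the coefficients is absorbed by the left side. A partition of unity adds only terms $c\|k\|$.

By elliptic regularity, the domain of $\h$ lies in $H^1_{\rm loc}(U)$. So it is preserved by every Lipschitz function $\rho$ with compact support in $U$. The commutator $[\rho,\h]$ is a multiplication operator of norm at most $c\|\nabla\rho\|_\infty$.

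Set $\kappa=\min(c_0/3,1/(4c_1))$ and $\Lambda_0=\max(1,\kappa m)$. Let $\Pi_\Lambda$ be the spectral projection of $\h$ for $[-2\Lambda,2\Lambda]$.

\begin{lem}\label{scale}
Let $\Lambda\ge\Lambda_0$ and $0<q\le1$, and let $F$ be smooth with support in $[-2,2]$. Then:
\begin{enumerate}
\item[(a)] $\|\Pi_\Lambda E\|_q^q\le c\Lambda^s$, and $\|\Pi_\Lambda1_B\|_2^2\le c\Lambda^s\vol B$ for Borel sets $B\subset\cC$.
\item[(b)] $\|\Pi_{\Lambda_0}E\|_q\le c$.
\item[(c)] If $\cC$ is regular, $\|E^\perp F(\h/\Lambda)E\|_q^q\le c\|F\|_{C^n}^q\Lambda^{s-1}$ for some $n=n(q)$.
\item[(d)] $\displaystyle\Big|\tr EF(\h/\Lambda)E-\int_{T^*\cC}\tr F(\sigma/\Lambda)\frac{dx\,d\xi}{(2\pi)^s}\Big|\le c\|F\|_{C^4}\Lambda^{s-1}$.
\end{enumerate}
\end{lem}

\begin{proof}
Around each $x_0\in\overline\cC$ take normal coordinates $x$ on a ball of fixed radius in $U$, and a unitary trivialization of $DM$. Absorb the square root of the volume density, and put $y=\Lambda x$. Since $m/\Lambda\le1/\kappa$, the operator $\hat\h=\h/\Lambda$ is uniformly elliptic in $y$, and its coefficients have uniformly bounded derivatives of all orders.

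Let $\chi(x)$ be a fixed cutoff in the chart that equals $1$ for $|x|\le r_0$. Let $\iota:L^2(\mr^s_y;\mathbb C^N)\to\cK$ be multiplication by $\chi$, followed by the above identification. Denote the Sobolev spaces in $y$ by $H^r$, and let $\cK^r$ be the scale of spaces with norms $\|(1+\hat\h^2)^{r/2}k\|$. For every integer $r$, the maps
\begin{equation}\label{iota}
\iota:H^r\to\cK^r,\qquad\iota^*:\cK^r\to H^r
\end{equation}
are bounded uniformly in $x_0$, $\Lambda$ and $m$. For $r\ge0$, the first bound holds because $\hat\h$ is a differential operator, and the second is the interior elliptic estimate. Negative $r$ follow by duality.

\smallskip
(a) Take a maximal $r_0/\Lambda$-separated set $\{x_i\}\subset\cC$. Partition $\cC$ into $O(\Lambda^s)$ Borel cells $Q_i$, each within distance $r_0/\Lambda$ of $x_i$. By \eqref{iota}, the operator $1_{Q_i}\Pi_\Lambda$ factors through the embedding of $H^r$ into $L^2$ of a fixed ball, for every $r$. That embedding has singular values $O(j^{-r/s})$. Hence
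\begin{equation}\label{cell}
\|\Pi_\Lambda1_{Q_i}\|_{q}\le c_{q}\qquad\text{for every }q>0 .
\end{equation}
Summing over $i$ proves the first claim. Sobolev's embedding gives $|(\Pi_\Lambda k)(x)|\le c\Lambda^{s/2}\|k\|$ on $\cC$, which proves the second.

\smallskip
(b) By (a), we may assume $\Lambda_0=\kappa m>1$. Write $\Pi=\Pi_{\Lambda_0}$. Choose $\chi_0,\chi_1,\dots\in C_0^\infty(U)$, with $\chi_0=1$ on $\cC$ and $\chi_{j+1}=1$ on the support of $\chi_j$. Applying \eqref{ell} to $\chi_j\Pi k$ gives
$$
m\|\chi_j\Pi\|\le2c_1\kappa m\|\chi_j\Pi\|+c\|\chi_{j+1}\Pi\| .
$$
As $2c_1\kappa\le\frac12$, iteration yields $\|\Pi E\|\le c_jm^{-j}$ for every $j$. Now use (a) and the inequality
\begin{equation}\label{interp}
\|X\|_q^q\le\|X\|^{q/2}\,\|X\|_{q/2}^{q/2}.
\end{equation}

(c) We may assume $\cC\ne\Sigma$. Let $d_i=\dist(x_i,\Sigma\setminus\cC)$. If $\Lambda d_i\ge2r_0$, there is a Lipschitz function $\rho$ with compact support in $\cC$, equal to $1$ on $Q_i$, with $|\nabla\rho|\le4/d_i$. Since $[\rho,[\rho,\h]]=0$, Duhamel's formula gives
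$$
\|{\rm ad}_\rho^j\,e^{i\tau\hat\h}\|\le\big(|\tau|\,\|[\rho,\hat\h]\|\big)^j .
$$
Also $E^\perp X1_{Q_i}=(-1)^jE^\perp({\rm ad}^j_\rho X)1_{Q_i}$ for every bounded $X$. By Fourier inversion,
$$
\|E^\perp F(\hat\h)1_{Q_i}\|\le c\|F\|_{C^{j+2}}(1+\Lambda d_i)^{-j}.
$$
This bound is trivial for the remaining cells. Take $j\ge4/q$. Then \eqref{cell} and \eqref{interp} give
$$
\|E^\perp F(\hat\h)E\|_q^q\le c\|F\|^q_{C^{j+2}}\sum_i(1+\Lambda d_i)^{-2}.
$$
By regularity, at most $c2^l\Lambda^{s-1}$ of the points $x_i$ satisfy $\Lambda d_i\le2^l$, for $l\ge0$. So the sum is $O(\Lambda^{s-1})$.

\smallskip
(d) Let $\h_0=\Lambda^{-1}\sigma(x_0,-i\Lambda\partial_y)$, acting on $\mr^s$. Put
$$
\|u\|_{r,*}=\|u\|_{H^r}+\sum_l\|y_lu\|_{H^r}.
$$
By Taylor's formula, $\hat\h\iota-\iota\h_0$ is a first order operator supported in the chart, with coefficients of the form $\Lambda^{-1}(b_0+\sum_ly_lb_l)$. The $b_l$ are uniformly bounded with all their $y$-derivatives. So \eqref{iota}, with a slightly larger cutoff, gives
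$$
\|(\hat\h\iota-\iota\h_0)u\|_{\cK^r}\le c\Lambda^{-1}\|u\|_{r+1,*}.
$$
Differentiating the symbol of $e^{i\tau\h_0}$ shows that $\|e^{i\tau\h_0}u\|_{r,*}\le c(1+|\tau|)\|u\|_{r,*}$. Duhamel's formula and Fourier inversion then yield
\begin{equation}\label{duh}
\|(F(\hat\h)\iota-\iota F(\h_0))u\|_{\cK^r}\le c\|F\|_{C^4}\Lambda^{-1}\|u\|_{r+1,*}.
\end{equation}
The same estimate holds for a fixed $\theta\in C_0^\infty(\mr)$ in place of $F$. Take $\theta=1$ on $[-2,2]$. Then
$$
F(\hat\h)\iota-\iota F(\h_0)=\theta(\hat\h)\big[F(\hat\h)\iota-\iota F(\h_0)\big]+\big[\theta(\hat\h)\iota-\iota\theta(\h_0)\big]F(\h_0).
$$
Apply this identity to $u=\delta_0e$, where $e\in\mathbb C^N$ is a unit vector. For the first term, use \eqref{duh} with $r=-s-1$ and the boundedness of $\theta(\hat\h):\cK^{-s-1}\to\cK^s$. For the second, use \eqref{duh} with $r=s$. Here $\|F(\h_0)u\|_{s+1,*}\le c\|F\|_{C^4}$, because the symbol of $F(\h_0)$ is supported in a fixed ball and is bounded, with its first derivatives, by $c\|F\|_{C^4}$.

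Both terms thus have $\cK^s$-norm at most $c\|F\|_{C^4}\Lambda^{-1}$. By \eqref{iota} and Sobolev's embedding, the kernels of $F(\hat\h)$ and $F(\h_0)$ at $y=y'=0$ differ by at most $c\|F\|_{C^4}\Lambda^{-1}$. Returning to the variable $x$ multiplies both kernels by $\Lambda^s$. Integration over $x_0\in\cC$ proves (d).
\end{proof}

\begin{proof}[Proof of Lem.~\ref{one}]
Let $\theta_0$ be smooth, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. With $\Lambda_j=2^j\Lambda_0$, decompose
$$
X_\beta=X_\beta\,\theta_0(\h/\Lambda_0)+\sum_{j\ge1}F_j(\h/\Lambda_j),
$$
where
$$
F_j(\lambda)=1_{\lambda>0}\,\big(\theta_0(\lambda)-\theta_0(2\lambda)\big)\,\phi(\beta\Lambda_j\lambda).
$$
The $F_j$ are smooth and supported in $[\frac12,2]$. For all $n$ and $l$ they satisfy $\|F_j\|_{C^n}\le c(1+\beta\Lambda_j)^{-l}$.

By Lem.~\ref{scale}(b), the first term contributes $O(1)$ to each of (i), (ii) and (iii). The corresponding part of the phase space integral is also $O(1)$. Indeed, the set $\{\varepsilon\le2\Lambda_0\}$ has bounded volume if $\Lambda_0=1$ and is empty otherwise. For large $l$ we have
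$$
\sum_j\Lambda_j^s(1+\beta\Lambda_j)^{-l}\le c\beta^{-s},\qquad
\sum_j\Lambda_j^{s-1}(1+\beta\Lambda_j)^{-l}\le c\varrho(\beta),
$$
the second for $\beta\le\frac12$. So (a) gives (i), and (c) gives (ii) for regular $\cC$. Since $\tr F_j(\sigma/\Lambda_j)=\frac N2F_j(\varepsilon/\Lambda_j)$, (d) gives (iii).

For general $\cC$, choose an open $\cC'\subset\cC$ with smooth boundary and $\vol(\cC\setminus\cC')\le\epsilon$. Let $E'$ be its projection. Then
$$
\|E^\perp X_\beta E\|_q^q\le\|E'^\perp X_\beta E'\|_q^q+\|X_\beta(E-E')\|_q^q .
$$
The first term is $O(\varrho(\beta))$. For the second, the same decomposition together with (a) and (b) gives $\|X_\beta(E-E')\|_2^2\le c(1+\epsilon\beta^{-s})$, with $c$ independent of $\cC'$. Combine this with (i) for the exponent $q/2$. H\"older's inequality yields
$$
\limsup_{\beta\to0}\,\sup_{m\ge0}\,\beta^s\|X_\beta(E-E')\|_q^q\le c\,\epsilon^{q/(4-q)} .
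$$
Letting $\epsilon\to0$ completes the proof of (ii).
\end{proof}

\subsection{Nuclear maps}

For a bounded linear map $\Theta$ between Banach spaces and $0<p\le1$, put
$$
\|\Theta\|_p^p=\inf\sum_i\|\varphi_i\|^p\|Y_i\|^p .
$$
The infimum runs over all representations $\Theta=\sum_i\varphi_i(\cdot)Y_i$ by bounded functionals $\varphi_i$ and vectors $Y_i$. The map is {\it $p$-nuclear} if this quantity is finite. For $p>1$ the same definition gives zero whenever it is finite \cite{fop}, which is why we keep to $p\le1$.

Rotfel'd's inequality \cite{rot} states that
\begin{equation}\label{rot}
\tr\Phi(|A+B|)\le\tr\Phi(|A|)+\tr\Phi(|B|)
\end{equation}
for compact Hilbert space operators $A$, $B$ and every increasing concave function $\Phi$ on $[0,\infty)$ with $\Phi(0)=0$. In particular, the $q$-th power of the Schatten quasi-norm is subadditive for $q\le1$, a fact we have used throughout.

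Suppose that $\Theta$ takes values in a Hilbert space, and that $R$ is a contraction from a Hilbert space into the domain of $\Theta$. Every representation of $\Theta$ expresses $\Theta R$ as a sum of rank one operators of norms at most $\|\varphi_i\|\|Y_i\|$. By subadditivity,
\begin{equation}\label{ideal}
\tr|\Theta R|^p\le\|\Theta\|_p^p .
\end{equation}

\begin{thebibliography}{99}
\bibitem{ando} T. Ando, Comparison of norms $|||f(A)-f(B)|||$ and $|||f(|A-B|)|||$, Math. Z. {\bf 197} (1988) 403.
\bibitem{a} H. Araki, On quasifree states of CAR and Bogoliubov automorphisms, Publ. RIMS {\bf 6} (1970/71) 385.
\bibitem{bh} R. Bhatia, {\it Matrix Analysis}, Springer, 1997.
\bibitem{bm} L. Bollmann and P. M\"uller, Enhanced area law in the Widom--Sobolev formula for the free Dirac operator in arbitrary dimension, arXiv:2405.14356.
\bibitem{bdf} D. Buchholz, C. D'Antoni and K. Fredenhagen, The universal structure of local algebras, Commun. Math. Phys. {\bf 111} (1987) 123.
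\bibitem{bj} D. Buchholz and P. Junglas, On the existence of equilibrium states in local quantum field theory, Commun. Math. Phys. {\bf 121} (1989) 255.
\bibitem{bp} D. Buchholz and M. Porrmann, How small is the phase space in quantum field theory?, Ann. Inst. H. Poincar\'e Phys. Th\'eor. {\bf 52} (1990) 237.
\bibitem{bw} D. Buchholz and E. H. Wichmann, Causal independence and the energy-level density of states in local quantum field theory, Commun. Math. Phys. {\bf 106} (1986) 321.
\bibitem{dh} C. D'Antoni and S. Hollands, Nuclearity, local quasiequivalence and split property for Dirac quantum fields in curved spacetime, Commun. Math. Phys. {\bf 261} (2006) 133, arXiv:math-ph/0106028.
\bibitem{dim} J. Dimock, Dirac quantum fields on a manifold, Trans. Amer. Math. Soc. {\bf 269} (1982) 133.
\bibitem{f1} C. J. Fewster, Quantum energy inequalities and stability conditions in quantum field theory, arXiv:math-ph/0502002.
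\bibitem{f2} C. J. Fewster, The split property for quantum field theories in flat and curved spacetimes, arXiv:1601.06936.
\bibitem{fop} C. J. Fewster, I. Ojima and M. Porrmann, $p$-Nuclearity in a new perspective, arXiv:math-ph/0412027.
\bibitem{hs} R. Haag and J. A. Swieca, When does a quantum field theory describe particles?, Commun. Math. Phys. {\bf 1} (1965) 308.
\bibitem{i} O. Islam, A Gutzwiller trace formula for Dirac operators on a stationary spacetime, arXiv:2109.09219.
\bibitem{l} G. Lechner, On the existence of local observables in theories with a factorizing S-matrix, arXiv:math-ph/0405062; see also Sec.~A.2.3 of arXiv:math-ph/0611050.
\bibitem{ls} G. Lechner and K. Sanders, Modular nuclearity: a generally covariant perspective, arXiv:1511.09027.
\bibitem{lss} H. Leschke, A. V. Sobolev and W. Spitzer, Trace formulas for Wiener--Hopf operators with applications to entropies of free fermionic equilibrium states, arXiv:1605.04429.
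\bibitem{ps} R. T. Powers and E. St\o rmer, Free states of the canonical anticommutation relations, Commun. Math. Phys. {\bf 16} (1970) 1.
\bibitem{rot} S. Yu. Rotfel'd, The singular numbers of the sum of completely continuous operators, in {\it Topics in Mathematical Physics}, Vol.~3, Consultants Bureau, 1969, p.~73.
\bibitem{sz} A. Strohmaier and S. Zelditch, A Gutzwiller trace formula for stationary space-times, arXiv:1808.08425.
\bibitem{v} R. Verch, Nuclearity, split property, and duality for the Klein--Gordon field in curved spacetime, Lett. Math. Phys. {\bf 29} (1993) 297.
\end{thebibliography}

\end{document}
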